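\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumitem,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\orb}{\mathfrak{O}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ov}{\overline}
\newcommand{\reg}{{\operatorname{reg}}}
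\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title{Normality of closures of Jordan classes in classical types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Jordan classes with normal closure in the complex symplectic and orthogonal Lie algebras, with the exception of one family of $\SO_{2n}$-classes that are not stable under $\Or_{2n}$. This extends the theorem of Kraft and Procesi from nilpotent orbits to Jordan classes. The main tool holds in every type and reduces normality questions to codimension one. We also classify the normal closures of Jordan classes of $\GL_n$ in every characteristic $p$, and show that the answer depends on $p$.
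\end{abstract}

\maketitle

\section{Introduction}

A reductive Lie algebra $\g$ is a finite union of Jordan classes, also called decomposition classes. Each of them is obtained by fixing the nilpotent part of an element and letting its semisimple part vary without changing its centralizer. Borho and Kraft \cite{BK} used these varieties to describe sheets, and their counterparts in a group are the strata along which Lusztig's character sheaves are locally constant \cite{Lu}. Their closures include nilpotent orbit closures, closures of sheets, discriminants, and the symmetric and skew-symmetric determinantal varieties. A basic problem is to decide which of them are normal.

For nilpotent orbits in classical types this was solved by Kraft and Procesi \cite{KP79,KP82}, apart from some very even orbits treated later by Sommers \cite{So}. Less is known for the other classes. Richardson \cite{Ri} studied the necessary condition that the categorical quotient be normal, see also \cite{DR}. Broer \cite{Br} described the normalization, and settled type $\sf A$ and the classes consisting of regular elements. By \cite{ACE}, the problem in a complex group reduces to the problem in Lie algebras. Ambrosio \cite{Am} extended this reduction to positive characteristic, and pointed out that the lack of results on the Lie algebra side is an obstacle to applying it.

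Our main result, Theorem \ref{th_main}, is a combinatorial criterion for the normality of the closure of a Jordan class in $\spl(V)$ or $\so(V)$ over $\C$. All nonzero eigenvalues must have the same Jordan type $\mu$, and the answer is then read off from $\mu$ and the Jordan type $\nu$ of the eigenvalue zero. If conjugacy is taken under the full isometry group, as in \cite{KP82}, the classification is complete. For the connected group $\SO_{2n}$ one family remains undecided; it is described in section \ref{ss_D}. The classification for the group $\Sp_{2n}(\C)$ follows, see Corollary \ref{cor_group}.

We outline the difficulty. The closure $\ov\J$ of a class contains a largest nilpotent orbit $\orb$, obtained by parabolic induction. If the induction is birational, then $\ov\J$ is normal exactly when $\ov\orb$ and $\ov\J/\!/G$ are. Otherwise the normalization of $\ov\J$ can have a nonreduced nilpotent fibre, and these two conditions no longer suffice. Some closures of this kind are normal, while others are smooth in codimension one and fail to be normal at much smaller orbits. Our tool for them is Theorem \ref{th_purity}. It compares two classes whose nilpotent parts differ by a degeneration of codimension two, and shows that the only obstructions to passing normality from the larger class to the smaller one lie in codimension one. The proof uses the minimal model program, whose application to induced orbits goes back to Namikawa \cite{Na09}. The theorem also gives a result on nilpotent orbits in arbitrary type, Corollary \ref{cor_purity}.

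Our second classification, Theorem \ref{th_GL}, concerns $\GL_n$ in arbitrary characteristic. It is stated in \cite[Theorem 5.11 (1)]{Am}, with a reference to \cite{Br}, that the list of normal closures is the same as over $\C$. We show that both implications in that statement fail for small $p$, and we give the correct list.

\subsection{Structure of the paper}
Section \ref{s_not} collects the facts on singularities and partitions that we use. Section \ref{s_norm} describes the normalization of the closure of a class. It largely follows \cite{Br}, see also \cite{Lo}. The reduction to codimension one is proved in section \ref{s_pur} and applied to symplectic and orthogonal Lie algebras in section \ref{s_class}. Section \ref{s_GL} treats the general linear group and closes with two counterexamples.

\section{Notation and recollections}\label{s_not}
The base field is $\C$, except in section \ref{s_GL}. We write $G$ for a connected reductive group and $\g$ for its Lie algebra.

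\subsection{Notions from birational geometry}
Our terminology is that of \cite{KM}. A divisor over a variety is \emph{crepant} if it is exceptional and has discrepancy zero. Symplectic singularities are rational Gorenstein, hence canonical. We use the following facts.
\begin{enumerate}[label=(B\arabic*)]
\item A flat family over a smooth base whose fibres have rational Gorenstein singularities has rational Gorenstein singularities \cite{El}.
\item Let $S$ be a Cartier divisor in a normal $\Q$-Gorenstein variety $X$. Then $(X,S)$ is plt near $S$ if and only if $S$ is normal and klt \cite[5.50, 5.51]{KM}.
\item Let $D$ be a $\Q$-Cartier Weil divisor on a klt variety $Y$. Then $\cO_Y(D)$ is Cohen--Macaulay \cite[5.25]{KM}. If $\pi\colon Y\to X$ is projective and birational and $D-K_Y$ is $\pi$-nef, then $R^i\pi_*\cO_Y(D)=0$ for $i>0$, by Kawamata--Viehweg vanishing.
\item The centre of a crepant divisor over a variety with symplectic singularities has codimension two, cf.\ \cite[Proposition 1.4]{Na01}. Indeed, the symplectic form has corank one on the divisor, and there it is generically pulled back from the centre \cite[Lemma 2.9]{Ka}.
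\end{enumerate}

\subsection{Jordan classes}
Let $L\le G$ be a Levi subgroup, $\z$ the centre of $\mathfrak l$, and $\orb_L\subset\mathfrak l$ a nilpotent orbit. A \emph{wall} is a hyperplane of $\z$ on which some root not belonging to $L$ vanishes, and $\z^\reg$ is the complement of the walls. We set
\[
\J=\J(L,\orb_L)=G\cdot(\z^\reg+\orb_L),\qquad \Gamma=N_G(L,\orb_L)/L,\qquad \orb=\Ind_L^G\orb_L .
\]
Let $P$ be a parabolic subgroup with Levi factor $L$, and let $\mathfrak u$ be the nilradical of $\mathfrak p$. We denote by $\delta$ the degree of $G\times^P(\ov{\orb_L}+\mathfrak u)\to\ov\orb$. It is multiplicative under induction in stages and equals $1$ in type $\sf A$. If $e\in\orb\cap(\orb_L+\mathfrak u)$, then $\g_e\subset\mathfrak p$ by \cite{LS}.

\subsection{Partitions}\label{ss_part}
Let $\g=\g(V)$ be $\spl(V)$ or $\so(V)$. Partitions are extended by infinitely many zeros and added row by row, and $1^j$ is the column of length $j$. We call an integer \emph{paired} if it is odd and $V$ is symplectic, or if it is even and $V$ is orthogonal. In the partition $\nu$ of a nilpotent orbit, nonzero paired parts have even multiplicity. Hence the rows of paired length, possibly zero, split uniquely into \emph{pairs} $(j,j+1)$ with $\nu_j=\nu_{j+1}$. Consider the condition
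\begin{equation}\label{star}
V\text{ is symplectic, or }\nu\text{ has an odd part.}\tag{$*$}
\end{equation}
We call $\nu$ \emph{normal} if there is no $i$ such that $\nu_i>\nu_{i+1}$ and both numbers are paired. Such an index is the same as a minimal degeneration of type (e) in \cite{KP82}. So, under \eqref{star}, the main theorem of \cite{KP82} says that $\ov{\orb_\nu}$ is normal if and only if $\nu$ is normal.

We also recall how to induce $\{0\}\times\orb_\nu$ from $\GL_j\times G(V')$, see \cite{He} and \cite[\S 3]{Na09}. If $(j,j+1)$ is not a pair, the result is $\nu+2\cdot1^j$ and $\delta=1$. If it is a pair, one further moves a box from row $j$ to row $j+1$. In that case $\delta=2$ if \eqref{star} holds, and $\delta=1$ otherwise.

\section{The normalization of the closure of a class}\label{s_norm}

\subsection{A flat family}
Let $X_L$ be the normalization of $\ov{\orb_L}$. Put
\[
\Y=G\times^P\bigl(\mathfrak p\times_{\mathfrak l}(\z\times X_L)\bigr),\qquad \X=\Spec H^0(\Y,\cO).
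\]
Let $\Z$ be the image of the proper map $\Y\to\g\times\z$. Subscripts denote preimages of subsets of $\z$. All coordinate rings are graded by dilations.

Let $z\in\z$, $M=G_z$ and $U=\{z'\in\z\mid G_{z'}\le M\}$. A superscript $M$ refers to the same constructions in $M$. Then
\begin{equation}\label{eq_loc}
\Y_U=G\times^M\Y^M_U,\qquad \X_U=G\times^M\X^M_U,\qquad \Z_U=G\times^M\Z^M_U .
\end{equation}
The first equality holds because the roots outside $M$ do not vanish on $U$, and it implies the second. The map $G\times^M\Z^M_U\to\g\times U$ is therefore proper. It is injective by uniqueness of the Jordan decomposition, and unramified because $G\times^M\m\to\g$ is \'etale at the points concerned. This gives the third equality.

The case $M=L$ shows that $\X$ is the normalization of $\Z$. In particular $\X$ does not depend on $P$, and the action of $\Gamma$ on $\z$ lifts to $\X$. The finite map $\X/\Gamma\to\ov\J$ is generically injective, so it is the normalization of $\ov\J$.

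The variety $\Y_0$ has rational Gorenstein singularities and trivial canonical bundle, so $H^{i}(\Y_0,\cO)=0$ for $i>0$. By the graded Nakayama lemma, the same holds for $\Y$, the module $\C[\X]$ is free over $\C[\z]$, and its formation commutes with base change. The fibre $\X_0$ is the normalization of $\ov\orb$ in a connected cover $\widetilde\orb$ of degree $\delta$, and it has symplectic singularities \cite{Br,Lo}. By \eqref{eq_loc}, so do all fibres $\X_z$. Splitting $\C[\X]\to\C[\X_0]$ equivariantly gives
\begin{equation}\label{eq_free}
\C[\X]\cong\C[\z]\otimes\C[\X_0]
\end{equation}
as graded $G\times\Gamma$-equivariant $\C[\z]$-modules.

\begin{Definition}
Put $Q=\C[\X]/\C[\Z]$. The class $\J$ is \emph{relatively normal} if $Q^\Gamma=0$.
\end{Definition}

Equivalently, $\X/\Gamma\to\g\times\z/\Gamma$ is a closed immersion. By Nakayama's lemma this means that $\C[\g]$ surjects onto
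\[
F:=\C[\X]^\Gamma\big/\C[\z]^\Gamma_+\,\C[\X]^\Gamma .
\]

\begin{Proposition}\label{prop_crit}
The following statements hold.
\begin{enumerate}[label=(\arabic*)]
\item $\ov\J$ is normal if and only if $\J$ is relatively normal and $\C[\g]^G\to\C[\z]^\Gamma$ is surjective.
\item If $\J$ is relatively normal, then $\ov\orb$ is normal and the image of $\Gamma$ in $\operatorname{Aut}\X_0$ has order $\delta$.
\item If $\delta=1$, then $Q$ vanishes along $\orb\times\{0\}$. If moreover $\ov\orb$ is normal, then $Q=0$.
\item If $\J$ is relatively normal, so is the class defined by $(L,\orb_L)$ in $\m=\g_z$, for every $z\in\z$. In particular $\ov{\orb_L}$ is normal.
\end{enumerate}
\end{Proposition}

\begin{proof}
The closure is normal if and only if $\C[\g]\to\C[\X]^\Gamma$ is surjective. Since $\C[\X]^G=\C[\z]$, we get (1). The ring $F$ surjects onto the normal ring $\C[\X_0]^\Gamma$, so relative normality forces $\X_0/\Gamma=\ov\orb$. This is (2). Assertion (3) follows from $Q/\C[\z]_+Q=\C[\X_0]/\C[\ov\orb]$ and Nakayama's lemma. For (4), note that $\Gamma^M$ is the stabilizer of $z$ in $\Gamma$. Completing along $\Gamma z$ and using \eqref{eq_loc}, we see that $(Q^M)^{\Gamma^M}$ vanishes near $(z,z)$. Its support is stable under dilations and under translations by the centre of $\m$, so it is empty.
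\end{proof}

\subsection{One-parameter classes}
Suppose $\z=\C\zeta$, with coordinate $z$. Let $\tilde e\in\widetilde\orb$ lie over $e\in\orb$. The map $\X\to\z$ is smooth at $\tilde e$. The derivative of the image in $\g$ of a section through $\tilde e$ defines a class
\[
\theta(\tilde e)\in\g/[\g,e]=\g_e^*,
\]
which is independent of the section. Whether it vanishes does not depend on $\tilde e$. For $e\in\orb_L+\mathfrak u$, the section $z\mapsto z\zeta+e$ shows that $\theta$ is the restriction to $\g_e$ of a multiple of the differential of a character of $P$.

\begin{Lemma}\label{lem_theta}
Assume $\dim\z=1$ and $|\Gamma|=\delta=2$. If $\J$ is relatively normal, then $\theta\ne0$. If $\theta\neq0$, then $\Gamma$ acts nontrivially on $\X_0$, and both $zQ$ and $Q^\Gamma$ vanish along $\orb\times\{0\}$.
\end{Lemma}

\begin{proof}
If $\J$ is relatively normal, then $\Gamma$ acts freely on $\widetilde\orb$ by Proposition \ref{prop_crit} (2). Hence $\X\to\g\times\z/\Gamma$ is unramified at $\tilde e$. The differential of $\z\to\z/\Gamma$ vanishes at $0$, so $\theta\neq0$.

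Let $\theta\ne0$ and let $s$ generate $\Gamma$. Since $\theta(s\tilde e)=-\theta(\tilde e)$, we have $s\tilde e\neq\tilde e$. Thus $\X/\Gamma\to\g$ is injective and unramified over $\orb$, and $Q^\Gamma$ vanishes there. Moreover $\Z$ has two smooth branches at $(e,0)$. They contain $\orb\times\{0\}$ as a divisor and have distinct tangent spaces, so their scheme-theoretic intersection is defined by $z=0$. Hence $z$ annihilates $Q$ at $(e,0)$.
\end{proof}

\begin{Corollary}
Let $\g$ be simple and $L$ a maximal proper Levi subgroup. Assume that the reductive part of $\g_e$ is semisimple for $e\in\orb$. Then $\ov\J$ is normal if and only if $\Gamma\neq1$, $\delta=1$ and $\ov\orb$ is normal.
\end{Corollary}

\begin{proof}
The map $\C[\g]^G\to\C[\z]^\Gamma$ is onto exactly when $\Gamma\ne1$. The assumption gives $\theta=0$. Apply Proposition \ref{prop_crit} and Lemma \ref{lem_theta}.
\end{proof}

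\section{Reduction to codimension one}\label{s_pur}
In this section $\orb_L\subset\ov{\orb'_L}$ are nilpotent orbits of $L$ with normal closures, and $\dim\orb'_L=\dim\orb_L+2$. A prime marks the objects attached to $\orb'_L$. The inclusion $\Y\subset\Y'$ induces a finite map $\X\to\X'$ over $\z$.

\begin{Theorem}\label{th_purity}
Let $C$ be the cokernel of $\C[\X']\to\C[\X]$. Every associated point of $C$ is the generic point of the image of $\X_H$, for some wall $H$.
\end{Theorem}

\begin{proof}
Let $\W\subset\X'$ be the image of $\X$, and let $I$ be its ideal. By \eqref{eq_loc}, the map $\X\to\W$ is an isomorphism over $\z^\reg$. Thus $C$ is supported over the walls. Each $\X_H$ is irreducible, so we must show that $C$ has no associated point of codimension at least two in $\W$.

We first construct a birational model on which $I$ can be computed. By (B1), $\X'$ has canonical Gorenstein singularities. A nilpotent orbit closure is singular along its boundary, cf.\ \cite{Ka}, so $\X'$ has a Du Val singularity at the generic point $\eta$ of $\W$. By \cite[Corollary 1.4.3]{BCHM}, there is a projective birational morphism $\pi\colon T\to\X'$, with $T$ being $\Q$-factorial, whose exceptional divisors are exactly the crepant divisors with centre $\W$. Over $\eta$ it is the minimal resolution. Let $E$ be the closure of its fundamental cycle.

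We have $K_T=\pi^*K_{\X'}$, and $-E$ is linearly equivalent to an effective divisor because $\pi$ is birational and $\X'$ is affine. So by \cite{BCHM} we can run a terminating $(-E)$-minimal model program over $\X'$. Since $-E$ is already nef over $\eta$, all its steps are isomorphisms over $\eta$, and none contracts a divisor. We may therefore assume that $-E$ is $\pi$-nef. The fundamental cycle corresponds to the maximal ideal of a Du Val singularity, so (B3) gives
\[
R\pi_*\cO_T(-E)=I .
\]

Suppose now that $x$ is an associated point of $C$ of codimension at least two in $\W$. As $\X$ and $\X'$ are normal, there are injections
\[
0\ne H^0_x(C)\hookrightarrow H^1_x(\cO_\W)\hookrightarrow H^2_x(I)=H^2_{\pi^{-1}(x)}(\cO_T(-E)),
\]
where everything is localized at $x$. The sheaf $\cO_T(-E)$ is Cohen--Macaulay. Hence some irreducible closed subset $D\subset T$ of codimension at most two maps onto $\ov{\{x\}}$. Its codimension is exactly two, because all exceptional divisors dominate $\W$.

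Let $H$ be a wall lying under $x$. By (B1) and (B2), the pair $(\X',\X'_H)$ is plt. No exceptional divisor lies over $H$, so $T_H$ is the strict transform of $\X'_H$, and $(T,T_H)$ is plt. Thus $T_H$ is normal, and $T_H\to\X'_H$ is birational and crepant by adjunction. Consequently $D$ is a crepant divisor over $\X'_H$ whose centre has codimension at least three.

If $D$ dominates $H$, restriction to a general fibre contradicts (B4). Otherwise, near its generic point, the image of $D$ lies in a smooth hypersurface $H_1\subset H$. By (B1) and (B2), the pair $(\X'_H,\X'_{H_1})$ is plt. But $D$ has discrepancy $-\operatorname{ord}_D(\X'_{H_1})\le-1$ for this pair. This is again a contradiction.
\end{proof}

\begin{Corollary}\label{cor_purity}
Retain the assumptions of this section.
\begin{enumerate}[label=(\arabic*)]
\item Suppose that $\Gamma=\Gamma'$ and that $\ov{\J'}$ is normal. Then $\ov\J$ is normal if and only if it is smooth in codimension one.
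\item Suppose that $\delta=\delta'=1$. If $\Ind_L^G\orb'_L$ has normal closure, so does $\Ind_L^G\orb_L$.
\end{enumerate}
\end{Corollary}

\begin{proof}
In (1) we have $\C[\X]^\Gamma/\C[\ov\J]=C^\Gamma$, whose associated points have codimension one. In (2), the module $C$ is a quotient of $Q$, so it vanishes generically on each $\X_H$ by Proposition \ref{prop_crit} (3). Hence $C=0$. Since $Q'=0$, we obtain $Q=0$.
\end{proof}

\section{Symplectic and orthogonal Lie algebras}\label{s_class}
Let $\g=\g(V)$ be simple. The Levi subgroup of a class has the form $\prod_{i=1}^r\GL_{m_i}\times G(V')$, where $\dim V'\ne2$ in the orthogonal case. The elements of the class have nonzero eigenvalues $\pm z_1,\dots,\pm z_r$. We write $\nu$ for the Jordan type of the eigenvalue zero. If all nonzero eigenvalues have the same Jordan type $\mu$, we denote the class by $\J_r(\mu,\nu)$.

\begin{Definition}
A \emph{break} of $(\mu,\nu)$ is an index $j$ such that $(j,j+1)$ is a pair of $\nu$ and $\mu_j>\mu_{j+1}$. It is \emph{simple} if $\mu_j=\mu_{j+1}+1$.
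\end{Definition}

\begin{Theorem}\label{th_main}
A non-nilpotent Jordan class of $\g(V)$ with normal closure is of the form $\J_r(\mu,\nu)$. Assume \eqref{star} and $r\ge1$. Then $\ov{\J_r(\mu,\nu)}$ is normal if and only if one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item There is no break, and the partition $\nu+2\mu$ is normal.
\item There is exactly one break $j$, it is simple, the partition $\tau=\nu+2(\mu-1^j)$ is normal, and
\[
j=1\quad\text{or}\quad\tau_{j-1}>\tau_j\quad\text{or}\quad\tau_{j+1}>\tau_{j+2}.
\]
\end{enumerate}
\end{Theorem}

The conditions do not involve $r$, and they are unchanged if the factor $2$ is replaced by $2r$. Until the end of section \ref{ss_proof} we assume \eqref{star}.

For $\J_r(\mu,\nu)$ the group $\Gamma$ is the group $B_r$ of all signed permutations of the $z_i$. The coefficients of the characteristic polynomial $t^{|\nu|}\prod(t^2-z_i^2)^{|\mu|}$ generate $\C[\z]^\Gamma$. So normality of the closure is the same as relative normality. Inducing one column at a time as in section \ref{ss_part}, we find that $\delta=2^c$, where $c$ is the number of breaks. The partition $\lambda$ of $\orb$ is obtained from $\nu+2r\mu$ by moving one box from row $j$ to row $j+1$ for each break $j$.

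\subsection{Classes with one break}
We construct elements of $\ov{\J_1(\mu,\nu)}$ row by row. Put $\chi_i=t^{\nu_i}(t^2-z^2)^{\mu_i}$. If $\nu_i$ is not paired, take a space $V_i$ of dimension $\deg\chi_i$ with a form of the same type as $V$, and the element of a Kostant section of $\g(V_i)$ with characteristic polynomial $\chi_i$. If $(i,i+1)$ is a pair and $i$ is not a break, do the same in $\gl(V_i)\subset\g(V_i\oplus V_i^*)$. We call these operators \emph{standard blocks}. They depend polynomially on $z^2$, and lie in the Slodowy slice through their value at $z=0$.

\begin{Lemma}\label{lem_simple}
Let $r=1$, and suppose that there is exactly one break $j$. Then $\theta\ne0$ if and only if $j$ is simple.
\end{Lemma}

\begin{proof}
We compute $\theta$ from a curve $x_z$ with $x_0=e\in\orb$, made of standard blocks in all rows other than $j$ and $j+1$. The curve $(x_z,z)$ lies in $\Z$ and lifts to a section of $\X$. Standard blocks have derivative zero at $z=0$.

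Suppose that $j$ is simple. Then $\lambda_j=\lambda_{j+1}$. For these two rows take a space $N$ of dimension $\lambda_j$, and the companion matrix in $\gl(N)\subset\g(N\oplus N^*)$ of
\[
t^{\nu_j}(t-z)^{\mu_j}(t+z)^{\mu_{j+1}} .
\]
Its trace on $N$ is $z$. Hence $\theta$ does not vanish on $\operatorname{id}_N\in\g_e$.

Otherwise $\lambda_j>\lambda_{j+1}$, and neither number is paired. Let $\g_1$ be the classical Lie algebra belonging to these two rows. In $\g_1$ use the curve $z\zeta_1+e_1$ given by parabolic induction. The centralizer of $e_1$ in $\g_1$ has no reductive part, so $\zeta_1\in[\g_1,e_1]$. Thus $\theta=0$.
\end{proof}

Suppose now that there is exactly one break and that it is simple, with $r$ arbitrary. By \eqref{eq_free}, a reflection in $\Gamma$ acts trivially on $\X_0$ if and only if it acts trivially on the general fibre over its wall. Over $z_i=\pm z_{i'}$ this fibre maps birationally onto its image in $\g$, so the action is trivial. Over $z_i=0$ it is nontrivial by Lemmas \ref{lem_theta} and \ref{lem_simple}. Therefore $\Gamma$ acts on $\C[\X_0]$ through a group of order two, with eigenspaces $R^\pm$, and
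\begin{equation}\label{eq_inv}
\C[\X]^\Gamma=\C[\z]^\Gamma\otimes\bigl(R^+\oplus z_1\cdots z_r\,R^-\bigr),\qquad R^+=\C[\orb].
\end{equation}

\begin{Lemma}\label{lem_col}
Let $j$ be the only break of $(\mu,\nu)$, assume it is simple, and put $\kappa=\mu-1^j$. Then $\J_r(\mu,\nu)$ has normal closure if and only if $\J_r(1^j,\nu+2r\kappa)$ does. In this case so does $\J_r(1^j,\nu)$.
\end{Lemma}

\begin{proof}
We may assume $\kappa\ne0$. Consider the larger class with eigenvalues $\pm z_1,\dots,\pm z_r$ of type $1^j$, eigenvalues $\pm w_1,\dots,\pm w_r$ of type $\kappa$, and type $\nu$ at zero. Its group is $B_r\times B_r$. Since $(\kappa,\nu)$ has no break, the argument above shows that the second factor acts trivially on $\X_0$, and that \eqref{eq_inv} holds for this class as well.

By base change and birational induction in stages, the restrictions of its family $\X$ to the subspaces $w=z$ and $w=0$ are the families of $\J_r(\mu,\nu)$ and $\J_r(1^j,\nu+2r\kappa)$. By \eqref{eq_inv}, restriction identifies the three $\C[\g]$-algebras $F$: each of them is $R^+\oplus z_1\cdots z_rR^-$ as a vector space. So the three classes are relatively normal simultaneously. For the last assertion, apply Proposition \ref{prop_crit} (4) to the larger class, at a point with $z=0$ and $w$ general.
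\end{proof}

\subsection{Normal closures}
In this part $\tau$ is a normal partition satisfying \eqref{star}, and $(j,j+1)$ is one of its pairs.

\begin{Proposition}\label{prop_edge}
Suppose that $j\geq2$ and $\tau_{j-1}>\tau_j$, or that $\tau_{j+1}>\tau_{j+2}$. Then $\ov{\J_r(1^j,\tau)}$ is normal.
\end{Proposition}

\begin{proof}
In the first case put $\mu=1^j+1^{j-2}$ and $\mu'=2\cdot 1^{j-1}$. In the second put $\mu=1^j+1^{j+2}$ and $\mu'=2\cdot1^{j+1}$. The orbit $\orb_\mu$ of the general linear group has codimension two in $\ov{\orb_{\mu'}}$. As $\tau$ is normal, $\tau_{j-1}$, respectively $\tau_{j+2}$, is not paired. It follows that $(\mu',\tau)$ has no break, that $j$ is the only break of $(\mu,\tau)$, and that both induced partitions are normal. By Lemma \ref{lem_col}, it is enough to treat $\J_r(\mu,\tau)$.

For $0\le k\le r$, let $\X^k$ be the family in which $z_1,\dots,z_k$ have type $\mu$, the other $z_i$ have type $\mu'$, and zero has type $\tau$. Let $C_k$ be the cokernel of $\C[\X^{k-1}]\to\C[\X^k]$. We claim that $z_kC_k=0$. All the orbits of $L$ involved have normal closure by \cite{KP79,KP82}. So by Theorem \ref{th_purity} it suffices to check the claim at the generic point of $\X^k_H$, for each wall $H$. We use \eqref{eq_loc}.
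\begin{itemize}
\item If $H$ is $z_i=\pm z_{i'}$, the induction takes place in type $\sf A$. Then $C_k$ vanishes at that point by Proposition \ref{prop_crit} (3).
\item If $H$ is $z_i=0$ with $i\ne k$, the two local models are products which differ only in the factor $\ov{\orb_\mu}\subset\ov{\orb_{\mu'}}$. So again $C_k$ vanishes.
\item If $H$ is $z_k=0$, then $z_kC_k$ vanishes by Lemmas \ref{lem_theta} and \ref{lem_simple}.
\end{itemize}
This proves the claim. By Proposition \ref{prop_crit} (3), $\C[\g\times\z]$ surjects onto $\C[\X^0]$. Hence $z_1\cdots z_r$ annihilates the module $Q$ of $\J_r(\mu,\tau)$. The image of $\C[\g]$ in $F$ therefore contains $z_1\cdots z_rR^-$. It also surjects onto the quotient $R^+$, because $\ov\orb$ is normal.
\end{proof}

For a break in the first row there is in general no larger class of this kind. Here we adapt the complete intersections of \cite{KP82} by omitting their last equations.

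\begin{Proposition}\label{prop_first}
If $j=1$, then $\ov{\J_r(1^j,\tau)}$ is normal.
\end{Proposition}

\begin{proof}
Put $a=\tau_1=\tau_2$, so that $a\geq 1$ and $\lambda=(a+2r-1,a+1,\tau_3,\dots)$. Choose spaces $V_0=V,V_1,\dots$, alternately symplectic and orthogonal, with $\dim V_i=\rk e^i$ for $e\in\orb$. Then $V_a$ is orthogonal of dimension $2r$. Let $Z$ be the scheme of sequences of linear maps $A_i\colon V_{i-1}\to V_i$, for $1\le i\le a$, such that
\[
A_iA_i^*=A_{i+1}^*A_{i+1}\qquad(1\le i<a).
\]
Put $x=A_1^*A_1\in\g$ and $y=A_aA_a^*\in\so(V_a)$. Let $\phi\colon Z\to\A^r$ be given by the characteristic polynomial of $y$.

On the open set $Z^\circ$ where all $A_i$ are surjective, the equations are independent and the map to $\so(V_a)$ is smooth. The set $\phi^{-1}(0)$ is the image of the variety of full sequences attached to $\lambda$ in \cite[\S 5]{KP82}. In that variety the condition $x\in\orb$ defines a dense subset, by \cite[5.3, 5.4]{KP82}, and it forces all $A_i$ to be surjective. So $\phi^{-1}(0)$ has the expected dimension.

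All our equations are homogeneous. By semicontinuity of fibre dimension, $Z$ is a complete intersection and $\phi$ is flat. For the same reason, the points of $Z^\circ$ with $\dim G\cdot x\geq\dim\orb$ are dense in every fibre of $\phi$. In particular $Z$ is reduced. At its generic points $y$ is invertible with distinct eigenvalues and $\rk x^i=\dim V_i$ for $i\le a$, so $x\in\J$. Let $K$ be the product of the isometry groups of $V_1,\dots,V_a$. The first fundamental theorem of invariant theory gives $Z/\!/K=\ov\J$.

Let $S$ be the non-normal locus of $\ov\J$. Since $\tau$ is normal, $S$ lies over a proper closed subset of $\A^r=\z/\Gamma$. It contains no divisor, by \eqref{eq_loc}, Proposition \ref{prop_crit} (3) and Lemmas \ref{lem_theta} and \ref{lem_simple}. So the orbits of dimension $\dim\orb$ in $S$ lie over a subset of $\A^r$ of codimension at least two. It follows that the preimage of $S$ has codimension at least two in $Z$. As $Z$ is Cohen--Macaulay, every function on the normalization of $\ov\J$ extends to a $K$-invariant function on $Z$. It is therefore regular on $\ov\J$.
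\end{proof}

\subsection{An obstruction in higher codimension}

\begin{Proposition}\label{prop_six}
Let $(j,j+1)$ be a pair of $\tau$, with $j>1$ and $\tau_{j-1}=\tau_{j+2}$. Then $\ov{\J_1(1^j,\tau)}$ is not normal.
\end{Proposition}

\begin{proof}
The six rows $j-2,\dots,j+3$ of $\tau$ have the same paired length $a$. Let $D\subset\so_6$ be the closure of the class of semisimple elements with two eigenvalues $\pm z$. It has dimension $7$. On $D$ the Pfaffian and $\tr y^2$ are nonzero multiples of $z^3$ and $z^2$. So $z$ is an invariant function of degree one on the normalization. As $\so_6$ has no linear invariant, $D$ is not normal.

Let $N$ be a space of dimension $a+1$ with a form of the same type as $V$, and let $e_0,f_0$ be the nilpotent members of a principal $\mathfrak{sl}_2$-triple in $\g(N)$. By homogeneity, the element of the Kostant section of $\gl(N)$ with characteristic polynomial $t^a(t-z)$ is $e_0+\sum_{i=0}^a b_iz^{i+1}f_0^i$, for constants $b_i$ with $b_0\neq0$. For $y\in D$ consider
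\[
1\otimes e_0+\sum_{i=0}^ab_i\,y^{i+1}\otimes f_0^i\ \in\g(\C^6\otimes N).
\]
Let $\varphi(y)$ be its direct sum with the standard blocks of the other rows, which are polynomial in $z^2=\frac16\tr y^2$. For general $y$ we have $\varphi(y)\in\J$. The term $i=0$ recovers $y$, so $\varphi$ is a closed immersion of $D$ into $\ov\J\cap\mathcal S$, where $\mathcal S$ is the Slodowy slice through $\varphi(0)$.

The partition of $\varphi(0)$ is obtained from $\lambda$ by replacing $(a+2,a+2,a+1,a+1,a,a)$ with $((a+1)^6)$. By cancellation of rows and columns \cite[\S 3]{KP82}, its orbit has codimension $6$ in $\ov\orb$. Thus $\ov\J\cap\mathcal S$ has dimension $7$. If $\ov\J$ were normal, this slice would be normal. It is connected, being contracted to $\varphi(0)$ by a $\C^\times$-action, so it would equal $\varphi(D)$. This is a contradiction.
\end{proof}

\subsection{Proof of the classification}\label{ss_proof}

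\begin{proof}[Proof of Theorem \ref{th_main}]
For any class, with or without \eqref{star}, the group $\Gamma$ acts by signed permutations preserving Jordan types. For each type, the sum of the corresponding $z_i^2$ is a quadratic invariant of $\Gamma$. The quadratic invariants of $\g$ form a line, so Proposition \ref{prop_crit} (1) proves the first assertion.

If there is no break, then $\delta=1$, and Proposition \ref{prop_crit} gives (a). If there are two or more breaks, then $\delta\ge4$. The reflections in the walls $z_i=\pm z_{i'}$ still act trivially on $\X_0$, so the image of $\Gamma$ has order at most two. The closure is then not normal, by Proposition \ref{prop_crit} (2).

Let $j$ be the only break, and put $\tau=\nu+2r(\mu-1^j)$. Suppose that the closure is normal. Proposition \ref{prop_crit} (4), applied on the wall $z_1=0$, shows that $\ov{\J_1(\mu,\nu)}$ is normal. So $j$ is simple by Lemmas \ref{lem_theta} and \ref{lem_simple}. By Lemma \ref{lem_col}, $\ov{\J_r(1^j,\tau)}$ is normal. By Proposition \ref{prop_crit} (4), so are $\ov{\orb_\tau}$ and $\ov{\J_1(1^j,\tau)}$. Proposition \ref{prop_six} gives the remaining condition in (b). Conversely, (b) implies normality by Propositions \ref{prop_edge} and \ref{prop_first} and Lemma \ref{lem_col}.
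\end{proof}

\begin{Example}
Consider the semisimple class with centralizer $\GL_m\times\Sp_{2l}$ in $\spl_{2m+2l}$, so that $\mu=1^m$ and $\nu=1^{2l}$. Its closure is normal if and only if $m=1$ or $m\ge2l-1$. For $m=l=3$ the closure is not normal, although it is smooth in codimension one, its quotient is a line, and the induced orbit $(3,3,2,2,1,1)$ has normal closure.
\end{Example}

\subsection{The remaining classes in type $\sf D$}\label{ss_D}
Let $V$ be orthogonal and suppose that $\nu$ has no odd part. If $|\mu|$ is odd, then $\Gamma$ contains only the even sign changes. The invariant $z_1\cdots z_r$ then comes from $\C[\g]^G$ only if it is the Pfaffian, that is, only if $\mu=(1)$ and $\nu=0$. So the closure is normal only when it is $\g$.

If $|\mu|$ is even, then $\Gamma=B_r$, and the data $(\mu,\nu)$ define two classes exchanged by $\Or(V)$. The closure of their union is connected and reducible, hence not normal. This completes the classification under $\Or(V)$.

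For each of the two $\SO(V)$-classes we have $\delta=\max(1,2^{c-1})$, where $c$ is the number of breaks. As in the proof of Theorem \ref{th_main}, the closure is not normal if $c\ge3$. If $c\leq1$, it is normal exactly when $\ov\orb$ is, which is decided in \cite{KP82,So}. We do not settle the case $c=2$.

\subsection{The symplectic group}

\begin{Corollary}\label{cor_group}
Let $J$ be a Jordan class of $\Sp_{2n}(\C)$ whose elements have $2r>0$ distinct eigenvalues different from $\pm1$, and Jordan types $\nu_\pm$ at $\pm1$. Then $\ov J$ is normal if and only if these $2r$ eigenvalues have the same Jordan type $\mu$, and each of $(\mu,\nu_+)$ and $(\mu,\nu_-)$ satisfies (a) or (b) of Theorem \ref{th_main}.
\end{Corollary}

\begin{proof}
By \cite{ACE}, see also \cite[Remark 3.3, Theorem 4.4, Corollary 5.10]{Am}, it suffices to examine the semisimple points of $\ov J$ with eigenvalues $\pm1$. At such a point, $\ov J$ is smoothly equivalent to a union of products of two closures of classes in symplectic Lie algebras. The union is indexed by the ways to distribute the types of the variable eigenvalues between $1$ and $-1$, compatibly with dimensions. If all of them go to $1$, there is a single term, and its normality forces the types to coincide. When the types coincide, every local model is a single product $\ov{\J_{r_+}(\mu,\nu_+)}\times\ov{\J_{r_-}(\mu,\nu_-)}$, and all decompositions $r=r_++r_-$ occur. We conclude by Theorem \ref{th_main}, using Proposition \ref{prop_crit} (4) for a factor with $r_\pm=0$.
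\end{proof}

\section{The general linear group in arbitrary characteristic}\label{s_GL}
Let $k$ be algebraically closed of characteristic $p\geq0$, and let $\g=\gl_n(k)$. The Jordan classes of $\GL_n(k)$ are the intersections of those of $\g$ with $\GL_n(k)$. The latter are stable under translation by scalars, so the normality problem is the same in both settings.

A class $\J$ is given by distinct partitions $\mu^1,\dots,\mu^s$ and by the numbers $r_i\geq1$ of eigenvalues of Jordan type $\mu^i$. Let $q_i$ be the largest power of $p$ dividing all parts of $\mu^i$, with $q_i=1$ if $p=0$. Put $m_i=|\mu^i|/q_i$ and $\lambda=\sum r_i\mu^i$.

\begin{Theorem}\label{th_GL}
The closure $\ov\J$ is normal if and only if one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $s=r_1=1$ and all nonzero parts of $\mu^1$ equal $q_1$.
\item Every $m_i$ is nonzero in $k$, and the integers $q_il$, for $1\le i\le s$ and $1\le l\le r_i$, are pairwise distinct.
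\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\z$ be the space of eigenvalues $z_{il}$. Choose $P$ with one block for each column of the type of each eigenvalue, and regard $\z$ as a subspace of the centre of its Levi subalgebra. By \cite{Do,MvdK}, $\ov{\orb_\lambda}$ is normal and $G\times^P\mathfrak u$ is a rational resolution of it. As in section \ref{s_norm}, the image $\Z$ of $G\times^P(\z+\mathfrak u)$ in $\g\times\z$ is therefore normal and flat over $\z$, with scheme-theoretic zero fibre $\ov{\orb_\lambda}$.

We first find the normalization of $\ov\J$. Let $B$ be the affine space of coefficients of the polynomials $g_i=\prod_l(t^{q_i}-z_{il}^{q_i})$. Its coordinates have degrees $q_il$, and $\z\to B$ is finite and flat. The invariant factors of an element of $\J$ are
\[
d_h=\prod_ig_i^{\mu^i_h/q_i},\qquad h\geq1.
\]
Their companion matrices define a geometrically reduced orbit over $k(B)$. Let $\W$ be its closure in $\g\times B$. Scheme-theoretic closure commutes with flat base change, so $\W\times_B\z=\Z$. Hence $\W$ is normal and flat over $B$, with zero fibre $\ov{\orb_\lambda}$.

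The map $\W\to\ov\J$ is finite and generically injective. Let $\partial$ be a derivation of $k(\W)$ over $k(\ov\J)$. The coefficients of $d_h$ lie in $k(\ov\J)$, so $\sum_i(\mu^i_h/q_i)\,\partial g_i/g_i=0$ for all $h$. The $g_i$ are monic and coprime, so each summand vanishes. By the choice of $q_i$ we get $\partial g_i=0$ for all $i$, and thus $\partial=0$. The map is therefore separable, and $\W$ is the normalization. Consequently $\ov\J$ is normal if and only if every coordinate of $B$ is the restriction to $\W$ of a polynomial on $\g$.

In case (a), the matrix $x^{q_1}$ is scalar, and its entries give the only coordinate. In general the characteristic polynomial is $\prod g_i^{m_i}$. Modulo $k[B]_+^2$, its coefficient $c_d$ of degree $d$ is the sum of the coordinates of degree $d$, each multiplied by the corresponding $m_i$. So (b) implies normality, by induction on $d$.

Conversely, suppose that $\ov\J$ is normal. In degrees less than $\lambda_1$, the ideal of $\ov{\orb_\lambda}$ coincides with the ideal generated by $c_1,\dots,c_n$. This follows from \cite{We} in characteristic zero. It then holds for all $p$, because the Hilbert functions of both quotients are independent of $p$ by \cite{MvdK}. Let $u$ be a coordinate of degree $d<\lambda_1$. It is the restriction of a form of degree $d$ which vanishes on $\ov{\orb_\lambda}$. Hence $u=\sum_{h\le d}f_hc_h$, with $f_h$ homogeneous of degree $d-h$. Expand this relation in a homogeneous $k[B]$-basis of $k[\W]$ containing $1$. We find that $u$ is a scalar multiple of $c_d$ modulo $k[B]^2_+$. So $u$ is the only coordinate of degree $d$, and the corresponding $m_i$ is nonzero in $k$.

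This proves (b) unless some coordinate has degree at least $\lambda_1$. That happens only if $s=1$ and all nonzero parts of $\mu^1$ equal $q_1$. If $r_1=1$, we are in case (a). If $r_1>1$, the coordinate of degree $q_1<\lambda_1$ shows that $m_1\neq0$ in $k$, and (b) holds.
\end{proof}

\subsection{Two counterexamples in characteristic two}
If $p=0$ or $p>n$, Theorem \ref{th_GL} says that $\ov\J$ is normal exactly when $s=1$, in agreement with \cite{Br}. For $p=2$ both implications fail.

Let $n=4$, and take the semisimple class with two eigenvalues of multiplicity two. Here $s=1$ and $m_1=2$, so the closure is not normal. Concretely, the sum of the two distinct eigenvalues is a rational function on $\ov\J$ whose square is $c_2$, but it is not a regular function.

Let $n=3$, and take the regular class with Jordan types $(1)$ and $(2)$. Here $s=2$, but (b) holds. The closure is the normal hypersurface $c_1c_2=c_3$.

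\end{document}
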